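\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dA}{\mathrm{d}A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title[Magnetic Choquard equation with finite symmetries]{High energy solutions to a magnetic Choquard equation with finite symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
(-\ii\nabla+A)^2u+Vu=(|x|^{-\alpha}*|u|^p)|u|^{p-2}u\quad\text{in }\R^N,
\]
with potentials compatible with a group $G\subset O(N)$. Cingolani, Clapp and Secchi found infinitely many intertwining solutions when all nonzero orbits are infinite. We show that, for $p=2$, a finite group without nonzero fixed vectors is enough, provided the linear operator has a density of states at infinity. This holds whenever $V$ and the magnetic field have limits, regardless of the rate or the side from which they are approached. The condition on $G$ is necessary. For $p\ge2$ we allow arbitrary bounded fields if the orbits are large but finite. For the whole subcritical range of $p$ and any group, including the trivial one, we obtain infinitely many solutions under a condition on the forces at infinity.
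\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper is concerned with the problem
\begin{equation}\label{prob}
\begin{cases}
(-\ii\nabla+A(x))^2u+V(x)u=\left(|x|^{-\alpha}*|u|^p\right)|u|^{p-2}u,\\
u\in L^2(\R^N,\mathbb C),\quad \nabla_Au:=\nabla u+\ii Au\in L^2(\R^N,\mathbb C^N).
\end{cases}
\end{equation}
Throughout, $N\ge3$, $0<\alpha<N$, $2-\frac\alpha N<p<\frac{2N-\alpha}{N-2}$, $A\in C^1(\R^N,\R^N)$, and $V$ is continuous and bounded with $\inf V>0$. We write $\dA=(\partial_jA_l-\partial_lA_j)$ for the magnetic field. The energy of $u$ is
\[
J(u):=\frac12\int\left(|\nabla_Au|^2+V|u|^2\right)-\frac1{2p}\iint\frac{|u(x)|^p|u(y)|^p}{|x-y|^\alpha}.
\]

For $N=3$, $\alpha=1$, $p=2$, $A=0$ and $V=1$ this is the Choquard--Pekar, or Schr\"odinger--Newton, equation. Its ground state was found by Lieb \cite{lieb}, and a sequence of radial solutions by Lions \cite{l80}. Moroz and Van Schaftingen \cite{mvs} obtained a positive radial ground state of the autonomous problem for all the exponents above. See \cite{guide} for a survey.

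We work in the setting of Cingolani, Clapp and Secchi \cite{ccs}. Let $G$ be a closed subgroup of $O(N)$ and $\tau:G\to\mathbb S^1$ a continuous homomorphism. We always assume that $A(gx)=gA(x)$ and $V(gx)=V(x)$, and we call $u$ \emph{intertwining} if
\[
u(gx)=\tau(g)u(x)\qquad\text{for all }g\in G,\ x\in\R^N.
\]
Let $Gx$ and $G_x$ be the orbit and the isotropy group of $x$, and set
\[
\ell(G):=\min_{x\ne0}\#Gx .
\]
Thus $\ell(G)\ge2$ means that $G$ fixes no nonzero vector. The condition
\begin{enumerate}
\item[$(H_0)$] $G_x\subset\ker\tau$ for some $x\in\R^N$
\end{enumerate}
is automatic if $G$ is finite. According to \cite[Theorem 1.1]{ccs}, there is an unbounded sequence of intertwining solutions if $(H_0)$ holds and $\ell(G)=\infty$. If $\ell(G)<\infty$, \cite[Theorem 1.2]{ccs} gives one solution, assuming among other things that $p\ge2$, $V\to V_\infty$ and $|A|^2+V\le V_\infty-ce^{-\kappa|x|}$ at infinity for a small enough $\kappa$.

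Later work on finite orbits has produced finitely many solutions of low energy. Clapp and Salazar \cite{cs} and Salazar \cite{sa} obtained sign changing and vortex-type solutions under exponential conditions on the potentials. For $A=0$ and $2\le\ell(G)<\infty$, Maia, Pellacci and Schiera \cite{mps} found a positive solution if $(V-V_\infty)^+$ decays at a suitable exponential rate when $p\ge2$, and faster than $|x|^{-\alpha/(2-p)}$ when $p<2$. Shan, Shuai, Yang and Ye \cite{ssyy} recently found one solution to the magnetic Schr\"odinger--Newton equation without symmetries, when $A\to0$ and $|A|^2+V$ exceeds $V_\infty$ by at most a certain constant. As far as we know, the results which give infinitely many solutions to \eqref{prob} require the data to have infinitely many symmetries, as in the periodic case \cite{ack} and the radial case \cite{hjx}. For the planar logarithmic kernel see \cite{ccw}.

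We will show that finitely many symmetries suffice. Let $n(Q,t)$ be the number of Dirichlet eigenvalues $\le t$ of $(-\ii\nabla+A)^2+V$ in an open cube $Q$. With $Q_L(y):=y+(-\frac L2,\frac L2)^N$ set
\[
\sigma^+(t):=\limsup_{L\to\infty}\limsup_{|y|\to\infty}\frac{n(Q_L(y),t)}{L^N},\qquad
\sigma^-(t):=\liminf_{L\to\infty}\liminf_{|y|\to\infty}\frac{n(Q_L(y),t)}{L^N}.
\]
We say that there is a \emph{density of states at infinity} if
\begin{enumerate}
\item[$(D)$] $\sigma^-\not\equiv0$, and $\sigma^+(s)\le\sigma^-(t)$ whenever $s<t$.
\end{enumerate}
This holds if $V$ has a limit at infinity and either $A\to0$ or $\dA$ has a limit. It also holds for asymptotically periodic fields, see Lemma \ref{lemD}. Finally, for $E>0$ set
\[
\mathcal E(E):=\sup\{J(u):u\text{ is an intertwining solution of \eqref{prob}},\ J(u)\le E\}.
\]
Our main result is the following.

\begin{theorem}\label{thm1}
Let $p=2$ and let $G$ be finite.
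\begin{enumerate}
\item[(a)] If $\ell(G)\ge2$ and $(D)$ holds, then $\mathcal E(E)/E\to1$ as $E\to\infty$. In particular, for every $\tau$, problem \eqref{prob} has intertwining solutions $u_n$ with $J(u_n)\to\infty$.
\item[(b)] If $\ell(G)=1$, there is a $G$-invariant $V$ such that, with $A=0$, condition $(D)$ holds and \eqref{prob} has no nontrivial solution.
\end{enumerate}
\end{theorem}

For instance, the Choquard--Pekar equation with \emph{any even potential $V$ having a limit at infinity} has infinitely many even and infinitely many odd solutions, with or without a constant magnetic field. When $p=2$, $G$ is finite and $\ell(G)\ge2$, the hypotheses of \cite[Theorem 1.2]{ccs} imply $(D)$, so they yield infinitely many solutions.

If the orbits are large, nothing needs to be assumed at infinity.

\begin{theorem}\label{thm2}
Let $p\ge2$ and $\Lambda\ge1$. There are $\ell_0,\eta>0$, depending only on $N,\alpha,p,\Lambda$, such that, if $\Lambda^{-1}\le V\le\Lambda$, $|\dA|\le\Lambda$, $G$ is finite and $\ell(G)\ge\ell_0$, then $\liminf_{E\to\infty}\mathcal E(E)/E\ge\eta$.
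\end{theorem}

For even $N$ this applies to the group of $m$-th roots of unity acting on $\mathbb C^{N/2}$, for every $m\ge\ell_0$. The last two results cover the whole range of $p$.

\begin{theorem}\label{thm3}
Let $G$ be any closed subgroup of $O(N)$ and assume $(H_0)$. Suppose that $|\dA|=o(|x|^{-\alpha-1})$ and $V=V_1+o(|x|^{-\alpha-1})$ at infinity, where $V_1\in C^1(\R^N)$ satisfies
\begin{equation}\label{force}
\liminf_{|x|\to\infty}|x|^{\alpha+1}\Big(\frac x{|x|}\cdot\nabla V_1-c_0|\nabla V_1|\Big)\ge0
\end{equation}
for some $c_0>0$. If $\ell(G)=1$, suppose that this inequality is strict. Then \eqref{prob} has intertwining solutions $u_n$ with $J(u_n)\to\infty$.
\end{theorem}

If $\ell(G)\ge2$ one may take $V_1$ constant. If $V=V_\infty-c|x|^{-\beta}+o(|x|^{-\alpha-1})$ with $c>0$ and $0<\beta\le\alpha$, no symmetry is needed.

\begin{theorem}\label{thm4}
Let $2\le\ell(G)<\infty$, and let $\xi$ be a unit vector with $\#G\xi=\ell(G)$ and $G_\xi\subset\ker\tau$. Let $V_\infty:=\liminf_{|x|\to\infty}V(x)$, and let $\omega$ be a positive radial ground state of \eqref{prob} with potentials $0$ and $V_\infty$. If
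\[
\limsup_{|x|\to\infty}|x|^\alpha\left(|A|^2+V-V_\infty\right)<c_*:=\frac{(\int\omega^p)^2}{p\int\omega^2}\sum_{z\in G\xi\smallsetminus\{\xi\}}|z-\xi|^{-\alpha},
\]
then \eqref{prob} has a nontrivial intertwining solution of least energy.
\end{theorem}

For $\ell(G)\ge2$ this contains \cite[Theorem 1.2]{ccs}, and its decay condition is weaker than those in \cite{mps}. We do not know whether Theorem \ref{thm1}(a) holds for $p\neq2$, nor whether it holds for $\ell(G)=1$ when $V$ has a limit.

The proofs of Theorems \ref{thm1} and \ref{thm2} do not use the Palais--Smale condition. Minimax arguments at a level $E$ produce approximate solutions whose Morse index grows \emph{superlinearly} with $E$. We show that a function whose energy is divided among distant symmetric pieces cannot have so large an index, so the weak limit must keep a part of the energy. Estimating minimax levels through Morse indices and the Cwikel--Lieb--Rozenblum inequality is an idea of Bahri and Lions \cite{bl} and Tanaka \cite{ta}. The use of sublinear growth of minimax levels to obtain infinitely many critical points is reminiscent of \cite{mn}. Theorem \ref{thm3} follows the scheme of approximate problems and local Pohozaev identities introduced for the local equation by Cerami, Devillanova and Solimini \cite{cds}. That the attraction between distant bumps outweighs the cost of cutting them off, which is the basis of Theorem \ref{thm4}, was observed by Ghimenti and Van Schaftingen \cite{gvs}.

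Section \ref{secvar} contains the variational setting. In Section \ref{secmorse} we estimate Morse indices and prove Theorem \ref{thm2}. Theorem \ref{thm1} is proved in Section \ref{secthm1}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{secthm3}. The Appendix contains a decay estimate and a Pohozaev identity.

\section{The variational setting}\label{secvar}

Let $H$ be the real Hilbert space of all $u\in L^2(\R^N,\mathbb C)$ with
\[
\|u\|^2:=\int(|\nabla_Au|^2+V|u|^2)<\infty,
\]
and let $H^\tau$ be the subspace of intertwining functions. All dimensions are real. We write $|\cdot|_s$ for the $L^s$-norm and $V_0$ for a positive lower bound of $V$. The letters $C,c$ denote positive constants. Set
\[
r:=\frac{2N}{2N-\alpha},\qquad q:=\frac{2N}\alpha,\qquad K(x):=|x|^{-\alpha},\qquad k(x):=c_{N,\alpha}|x|^{-(N+\alpha)/2},
\]
where $c_{N,\alpha}$ is such that $k*k=K$. The Hardy--Littlewood--Sobolev inequality gives $|k*h|_2\le C|h|_r$ and $|k*f|_q\le C|f|_2$. For $u\in H$ we put
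\[
f_u:=k*|u|^p,\qquad\Phi_u:=K*|u|^p=k*f_u,\qquad \D(u):=\int\Phi_u|u|^p=|f_u|_2^2 .
\]
Since $2<pr<\frac{2N}{N-2}$ and $|\nabla|u||\le|\nabla_Au|$, the functional $J=\frac12\|\cdot\|^2-\frac1{2p}\D$ is of class $C^1$, and of class $C^2$ if $p\ge2$. Its critical points on $H^\tau$ are the intertwining solutions \cite[Section 2]{ccs}. They satisfy $J(u)=\frac{p-1}{2p}\D(u)$. For $v\ne0$,
\begin{equation}\label{ray}
\max_{t\ge0}J(tv)=\frac{p-1}{2p}\,\mathcal R(v)^{1/(p-1)},\qquad\mathcal R(v):=\frac{\|v\|^{2p}}{\D(v)}.
\end{equation}

If $A'$ is a $C^1$ vector field on a cube $Q$ with center $y$, then the function $\vartheta(x):=\int_0^1A'(y+t(x-y))\cdot(x-y)\,dt$ satisfies
\begin{equation}\label{gauge}
|A'-\nabla\vartheta|\le\operatorname{diam}(Q)\sup_Q|\dA'|\quad\text{in }Q.
\end{equation}

For a quadratic form $\mathfrak q$ on a real vector space $X$, let $\ind\mathfrak q$ be the supremum of the dimensions of the subspaces on which $\mathfrak q\le0$. If $(T_i):X\to\prod_iX_i$ is linear and injective, then
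\begin{equation}\label{subadd}
\mathfrak q(v)\ge\sum_i\mathfrak q_i(T_iv)\ \text{ for all }v\quad\Longrightarrow\quad\ind\mathfrak q\le\sum_i\ind\mathfrak q_i .
\end{equation}
Indeed, let $\mathfrak q\le0$ on a finite dimensional space $F$. Each $\mathfrak q_i$ is positive definite on a subspace of $T_iF$ of codimension at most $\ind\mathfrak q_i$, and the preimages of these subspaces in $F$ intersect trivially.

For $W\ge0$ let $\nu(W)$ and $\nu^\tau(W)$ be the indices of $\|v\|^2-\int W|v|^2$ on $H$ and on $H^\tau$. The magnetic Cwikel--Lieb--Rozenblum inequality \cite{ahs} states that $(-\ii\nabla+A)^2-U$ has at most $C_N\int U_+^{N/2}$ negative eigenvalues, whatever $A$ is. Since $V\ge V_0$, it yields
\begin{equation}\label{clr}
\nu(W)\le C\int_{\{W>V_0/2\}}W^{N/2}.
\end{equation}
We write $\ind J''(w)$ for the index of the Hessian on $H^\tau$.

\begin{lemma}\label{lemGal}
Let $p\ge2$, $\rho>0$, and let $F\ne\{0\}$ be a finite dimensional subspace of $H^\tau$ with $\max_FJ\le E$. Then there is $w\in H^\tau$ such that
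\[
\|w\|^2=\D(w)\le\tfrac{2p}{p-1}E,\qquad\ind J''(w)\ge\dim F,\qquad\int_{B_\rho(0)}f_w^2\le\tfrac{2p}{p-1}\mathcal E(E)+1.
\]
\end{lemma}

\begin{proof}
Let $m:=\dim F$, and let $X_n\supset F$ be increasing finite dimensional subspaces of $H^\tau$ with dense union. We regard $\mathcal R$ as a $C^2$ function on the projective space $PX_n$. The inclusion $PF\subset PX_n$ is nontrivial in $H_{m-1}(\,\cdot\,;\mathbb Z/2)$. Hence every Morse function on $PX_n$ has a critical point of index $m-1$ whose value does not exceed its maximum on $PF$. Approximating $\mathcal R$ in $C^2$ by Morse functions, we obtain a critical point $[u_n]$ of $\mathcal R$ with $\mathcal R(u_n)\le\max_{PF}\mathcal R$, whose Hessian is nonpositive on a subspace of dimension $m-1$.

Normalize it so that $\|u_n\|^2=\D(u_n)$. Then $J'(u_n)=0$ on $X_n$, and $\D(u_n)\le\frac{2p}{p-1}E$ by \eqref{ray}. On the orthogonal complement of $u_n$ in $X_n$, the Hessian of $\log\mathcal R$ equals $2pJ''(u_n)/\D(u_n)$. Moreover, $J''(u_n)[u_n,v]=(2-2p)\langle u_n,v\rangle$ for $v\in X_n$. Therefore $\ind J''(u_n)\ge m$.

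A subsequence converges weakly to some $u\in H^\tau$. Then $|u_n|^p$ is bounded in $L^r$ and tends to $|u|^p$ in $L^r_{loc}$. Hence $J'(u)=0$ on each $X_n$, so $u$ is a solution, possibly trivial, with $J(u)\le E$. As $k$ belongs to $L^{q}=(L^r)^*$ away from the origin, we also have $f_{u_n}\to f_u$ in $L^2_{loc}$. Take $w:=u_n$ with $n$ large.
\end{proof}

\section{Morse index estimates}\label{secmorse}

In this section $p\ge2$ and $G$ is finite and nontrivial. For $R\ge1$ set
\[
D_R:=R^{(\alpha+N(p-2))/(p-1)},\qquad\lambda_R:=D_R^{1/2}R^{-\alpha/2}.
\]
If $p=2$, then $D_R=R^\alpha$ and $\lambda_R=1$. Let $w\in H$ satisfy $\D(w)\le D_R$. We write $\Phi:=\Phi_w$ and $W:=\Phi|w|^{p-2}$, and for $\delta\in(0,1)$ we split
\[
K^\delta:=\min\{K,(\delta R)^{-\alpha}\},\qquad\Phi^\delta:=K^\delta*|w|^p,\qquad\Phi_\delta:=\Phi-\Phi^\delta .
\]
For $L\ge1$ and $\eta>0$ set
\[
T_{L,\eta}:=\Big\{x:\int_{B_{LR}(x)}f_w^2\ge\eta D_R\Big\}.
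\]
A maximal family of disjoint balls $B_{LR}(x)$ centered in $T_{L,\eta}$ shows that this set is covered by at most $1/\eta$ balls of radius $2LR$.

\begin{lemma}\label{lemconc}
The following hold, with constants independent of $w$, $R$, $A$, $V$ and $G$.
\begin{enumerate}
\item[(i)] There is $\theta>0$ such that $\int_SW^{N/2}\le CR^N(|S|/R^N)^\theta$ for all measurable $S$.
\item[(ii)] $|\{\Phi_\delta>\eps\lambda_R\}|\le C\eps^{-2}\delta^{N-\alpha}R^N$.
\item[(iii)] Given $\eps,\delta$, there are $L,\eta$ such that $\{\Phi^\delta>\eps\lambda_R\}\subset T_{L,\eta}$.
\item[(iv)] Given $a,\eps>0$, there are $L,\eta$ such that $\int_{\{W>a\}\smallsetminus T_{L,\eta}}W^{N/2}\le\eps R^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t:=Np/(\alpha+N(p-2))$. The upper bound on $p$ says that $t>N/2$. Since $W=\Phi^{2/p}(\Phi|w|^p)^{(p-2)/p}$ and $|\Phi|_q\le CD_R^{1/2}$, H\"older's inequality gives $|W|_t\le CD_R^{(p-1)/p}=CR^{N/t}$. So (i) holds with $\theta=1-N/(2t)$.

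(ii) We have $K-K^\delta\le C(\delta R)^{(N-\alpha)/2}k$. Hence $\Phi_\delta\le C(\delta R)^{(N-\alpha)/2}f_w$, and Chebyshev's inequality applies.

(iii) On $B_s(x)$ we have $f_w\ge cs^{-(N+\alpha)/2}\int_{B_s(x)}|w|^p$. Therefore $\int_{B_s(x)}|w|^p\le Cs^{\alpha/2}|f_w|_{L^2(B_s(x))}$. For $x\notin T_{L,\eta}$ this gives
\[
\Phi^\delta(x)=\alpha\int_{\delta R}^\infty s^{-\alpha-1}\Big(\int_{B_s(x)}|w|^p\Big)ds\le C\lambda_R\big(\delta^{-\alpha/2}\eta^{1/2}+L^{-\alpha/2}\big).
\]

(iv) Let $S:=\{W>a,\ \Phi\le2\eps'\lambda_R\}$. If $p=2$, this set is empty for small $\eps'$. If $p>2$, then $\Phi|w|^p=(W^p/\Phi^2)^{1/(p-2)}$, whence
\[
|S|\le C_aD_R(\eps'\lambda_R)^{2/(p-2)}=C_a(\eps')^{2/(p-2)}R^N .
\]
Choose $\eps'$ small, then $\delta$ small, and then $L,\eta$ as in (iii) for $\eps',\delta$. The set $\{W>a\}\smallsetminus T_{L,\eta}$ lies in $S\cup\{\Phi_\delta>\eps'\lambda_R\}$, so (i) and (ii) give the claim.
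\end{proof}

Choose $x_0$ with trivial isotropy group. Let $\Omega$ be the open cone of points which are strictly closer to $x_0$ than to the other points of $Gx_0$. Let $Z$ be the union of the hyperplanes which bisect pairs of points of $Gx_0$. The sets $g\Omega$ are disjoint and cover $\R^N\smallsetminus Z$, and $\partial\Omega\subset Z$. A function in $H$ with compact support in $\Omega$ has a unique intertwining extension.

Let $U$ be a neighborhood of $Z$ of fixed width. Then $|U\cap T_{L,\eta}|=O(R^{N-1})$, so (i) and (iv) give, for each $a>0$,
\begin{equation}\label{wall}
\int_{U\cap\{W>a\}}W^{N/2}=o(R^N)\quad\text{as }R\to\infty,\text{ uniformly in }w.
\end{equation}

\begin{lemma}\label{lemG}
Let $0<\beta\le V_0/4$ and $b>0$. If $\Psi$ is $G$-invariant and $0\le\Psi\le bW$, then, uniformly in $w$ and $\Psi$,
\[
\nu^\tau(\Psi)\le\nu\big((\Psi+\beta)1_\Omega\big)+o(R^N).
\]
\end{lemma}

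\begin{proof}
Let $\vartheta:=\min\{\frac\pi2,\sqrt\beta\dist(\cdot,Z)\}$ and $U:=\{\vartheta<\frac\pi2\}$. For $v\in H^\tau$ put $v_0:=v\cos\vartheta$ and $v_1:=1_\Omega v\sin\vartheta$. Both belong to $H$, and together they determine $v$. The localization formula
\begin{equation}\label{ims}
\sum_i\|\chi_iv\|^2=\|v\|^2+\int\sum_i|\nabla\chi_i|^2|v|^2,\qquad\text{valid when }\sum_i\chi_i^2=1,
\end{equation}
shows that $\|v\|^2-\int\Psi|v|^2$ is at least
\[
\Big(\|v_0\|^2-\int_U(\Psi+\beta)|v_0|^2\Big)+|G|\Big(\|v_1\|^2-\int_\Omega(\Psi+\beta)|v_1|^2\Big).
\]
Now apply \eqref{subadd}. The first form has index $o(R^N)$, by \eqref{clr} and \eqref{wall}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}\quad Take $V_0:=1/\Lambda$. In this proof $C$, $c$, $c_i$ depend only on $N,\alpha,p,\Lambda$. Given a large $E$, define $R$ by $D_R=\frac{2p}{p-1}E$.

By \eqref{gauge}, each unit cube contains the support of a function $\varphi\ne0$ with $\|\varphi\|^2\le C|\varphi|_2^2$. Choose one for each unit lattice cube in $\Omega\cap B_\rho(0)$, and let $F$ be spanned by their intertwining extensions. For $v\in F$,
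\[
\|v\|^2\le C|v|_2^2,\qquad\D(v)\ge(2\rho)^{-\alpha}|v|_p^{2p}\ge c\rho^{-\alpha-N(p-2)}|v|_2^{2p}.
\]
By \eqref{ray} we have $\max_FJ\le E$ if $\rho=c_1R$ with $c_1$ small. Moreover, $\dim F\ge c_2R^N/|G|$ for large $R$. Let $w$ be given by Lemma \ref{lemGal} for this $F$ and the radius $R^2$.

With $h:=|w|^{p-2}\operatorname{Re}(\bar wv)$ we have
\begin{equation}\label{hess}
J''(w)[v,v]\ge\|v\|^2-(p-1)\int W|v|^2-p\iint K(x-y)h(x)h(y).
\end{equation}
The elementary inequality
\begin{equation}\label{amgm}
2|h(x)h(y)|\le|w(y)|^p|w(x)|^{p-2}|v(x)|^2+|w(x)|^p|w(y)|^{p-2}|v(y)|^2
\end{equation}
bounds the double integral by $\int W|v|^2$. Hence $\ind J''(w)\le\nu^\tau((2p-1)W)$. Lemma \ref{lemG}, \eqref{clr} and the invariance of $W$ now give
\[
\frac{c_2R^N}{|G|}\le\frac C{|G|}\int_{\{W>c\}}W^{N/2}+o(R^N).
\]
The factor $|G|$ cancels. So Lemma \ref{lemconc}(iv) provides $L$ and $\eta$, independent of $G$, such that $T_{L,\eta}$ contains a point $x$ when $R$ is large.

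Fix $\ell_0>1/\eta$ and let $\ell:=\ell(G)\ge\ell_0$. By compactness of the unit sphere there is $\varsigma>0$ such that every orbit $Gy$ with $y\neq0$ has $\ell$ points at mutual distances $\ge\varsigma|y|$. If $\varsigma|x|\ge2LR$, there would be $\ell$ disjoint balls, on each of which $f_w^2$ has integral $\ge\eta D_R$. This contradicts $\D(w)\le D_R$. Hence $B_{LR}(x)\subset B_{R^2}(0)$ for large $R$, and $\eta D_R\le\frac{2p}{p-1}\mathcal E(E)+1$. \qed

\section{Proof of Theorem \ref{thm1}}\label{secthm1}

We first give a sufficient condition for $(D)$.

\begin{lemma}\label{lemD}
Let $A=A_1+A_2$ with $A_1\in C^1$ and $A_2\to0$ at infinity. Suppose that $V-V_{per}\to0$ and $\mathrm dA_1-B_{per}\to0$ at infinity, where $V_{per}$ and $B_{per}$ are bounded and periodic with respect to the same lattice. Then $(D)$ holds.
\end{lemma}

\begin{proof}
There is $a>0$ such that every cube $Q_{L+a}(y')$ contains a lattice translate $Q_L(y)+z$ of any given $Q_L(y)$. Fix $L$ and $s<t$. As $|y|,|y'|\to\infty$, the difference $V-V(\cdot+z)$ tends to $0$ uniformly in $Q_L(y)$. By \eqref{gauge}, so does $A-A(\cdot+z)$ after a change of gauge. Hence $n(Q_L(y),s)\le n(Q_{L+a}(y'),t)$ for large $|y|$ and $|y'|$. Filling a large cube with disjoint cubes of side $L+a$, we get
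\[
\sigma^-(t)\ge(L+a)^{-N}\limsup_{|y|\to\infty}n(Q_L(y),s).
\]
Letting $L\to\infty$ gives $\sigma^+(s)\le\sigma^-(t)$. By \eqref{gauge}, the right-hand side is positive for $L=1$ and large $s$, so $\sigma^-\not\equiv0$.
\end{proof}

From now on the hypotheses of Theorem \ref{thm1}(a) are in force. As $p=2$ is admissible, we have $\alpha<4$, so $q>N/2$. Also $q>2$. Set $\sigma(t):=\inf_{s>t}\sigma^+(s)$. This function is nondecreasing and upper semicontinuous, and $(D)$ gives
\[
\sigma^+(t)\le\sigma(t)\le\sigma^-(s)\qquad\text{for }t<s.
\]
It vanishes on $[0,V_0)$, and $\sigma(t)\le Ct^{N/2}$ by \eqref{clr}. Hence $\sigma(t)\le Ct^q$, and
\begin{equation}\label{shift}
\sigma(t+\beta)\le\sigma\big((1+2\beta/V_0)t\big)\qquad\text{for }t\ge0,\ 0\le\beta\le V_0/2 .
\end{equation}
For $0\le f\in L^2(\R^N)$ define
\[
\I(f):=\int\sigma(k*f)\le C|f|_2^q,
\]
and let $M\in(0,\infty)$ be the best constant in the inequality
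\begin{equation}\label{M}
\I(f)\le M|f|_2^q\qquad\text{for $G$-invariant }f\ge0.
\end{equation}
The dilation $f^R:=R^{-(N-\alpha)/2}f(\cdot/R)$ satisfies $k*f^R=(k*f)(\cdot/R)$, $|f^R|_2^2=R^\alpha|f|_2^2$ and $\I(f^R)=R^N\I(f)$. So $M$ is approached by functions of any prescribed norm.

The next proposition replaces the Palais--Smale condition. Its first three steps are a concentration-compactness argument \cite{l84}, with centers chosen as in \cite[Lemma 3.2]{ccs}.

\begin{proposition}\label{propcomp}
Let $\mu_j\ge0$ be $G$-invariant and bounded in $L^1(\R^N)$, and let $f_j:=k*\mu_j$. If $\limsup|f_j|_2\le1$ and $\liminf\I(f_j)\ge M$, then a subsequence of $(f_j)$ converges in $L^2$ to a function of norm one.
\end{proposition}

\begin{proof}
We pass to subsequences without mention. Put $\phi_j:=k*f_j=K*\mu_j$.

\emph{Step 1: a nonzero profile.} The sequence $(\phi_j)$ is bounded in $L^q$, and $\sigma(\phi_j)\le C\phi_j^{N/2}1_{\{\phi_j\ge V_0\}}$. Hence $|\{\phi_j\ge V_0\}|\ge c$. Also,
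\begin{equation}\label{trunc}
\sup_j\big|(K-\min\{K,b\})*\mu_j\big|_1\to0\qquad\text{as }b\to\infty .
\end{equation}
So, for some $b$, there are points $y_j$ with $(\min\{K,b\}*\mu_j)(y_j)\ge V_0/2$. It follows that $\int_{B_\rho(y_j)}\mu_j\ge c$ for some $\rho$.

We may assume that, for each $g\in G$, the sequence $|gy_j-y_j|$ is either bounded or tends to infinity. The elements for which it is bounded form a subgroup $\Gamma$. Replace $y_j$ by the average of its $\Gamma$-orbit, which moves it by a bounded distance. Then $G_{y_j}=\Gamma$. Let $m:=|G/\Gamma|$. If $m=1$, then $y_j=0$ because $\ell(G)\ge2$; in this case put $d_j:=\infty$. Otherwise, let $d_j\to\infty$ be the least distance between points of $Gy_j$.

The measures $\mu_j(\cdot+y_j)$ converge weakly$^*$ to a finite $\Gamma$-invariant measure $\mu\ne0$. Hence $f_j(\cdot+y_j)\rightharpoonup f:=k*\mu$ in $L^2$, and
\begin{equation}\label{lower}
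f(x)\ge c(1+|x|)^{-(N+\alpha)/2}.
\end{equation}
By \eqref{trunc}, $\phi_j(\cdot+y_j)\to\phi:=k*f$ in $L^1_{loc}$ and almost everywhere.

\emph{Step 2: an inequality for $\Gamma$.} Let $0\le h\in L^2$ be $\Gamma$-invariant, and set
\[
h^{(j)}(x):=\max_{g\in G}h(g^{-1}x-y_j).
\]
This is a $G$-invariant maximum of $m$ functions. So $|h^{(j)}|_2^2\le m|h|_2^2$, and
\begin{equation}\label{copies}
\I(h^{(j)})\ge m\int_{|x|<d_j/2}\sigma(k*h).
\end{equation}
Letting $j\to\infty$ in \eqref{M} we obtain
\begin{equation}\label{MGamma}
m\I(h)\le M\big(m|h|_2^2\big)^{q/2}.
\end{equation}

\emph{Step 3: there is a single orbit of profiles.} Let $O_j(\rho):=\bigcup_gB_\rho(gy_j)$. The functions $\sigma(\phi_j)$ are bounded in $L^{2q/N}$ with $2q/N>1$, and $\sigma$ is upper semicontinuous. Therefore
\[
\limsup_j\int_{O_j(2\rho)}\sigma(\phi_j)\le m\I(f).
\]
Since $|k1_{\{|x|>\rho\}}|_2=C\rho^{-\alpha/2}$, outside $O_j(2\rho)$ we have $\phi_j\le k*(f_j1_{\R^N\smallsetminus O_j(\rho)})+C\rho^{-\alpha/2}$. For large $\rho$, \eqref{shift} and \eqref{M} then give
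\[
M\le m\I(f)+M(1+C\rho^{-\alpha/2})^q\Big(1-m\int_{B_\rho(0)}f^2\Big)^{q/2}.
\]
Let $\rho\to\infty$ and put $a:=m|f|_2^2\in(0,1]$. By \eqref{MGamma}, $1\le a^{q/2}+(1-a)^{q/2}$. As $q>2$, we conclude that
\begin{equation}\label{extremal}
m|f|_2^2=1\qquad\text{and}\qquad m\I(f)=M .
\end{equation}
If $m=1$ the proof is complete. We now assume that $m\ge2$.

\emph{Step 4: decay of the profile.} Let $e(\rho):=\int_{|x|>\rho}f^2$, with $\rho$ large. For $|x|>2\rho$ we have $\phi\le k*(f1_{\{|y|>\rho\}})+C\rho^{-\alpha/2}$. So, by \eqref{shift},
\begin{equation}\label{tail}
\int_{|x|>2\rho}\sigma(\phi)\le Ce(\rho)^{q/2}.
\end{equation}
For $|x|\le2\rho$ we have $\phi\le k*(f1_{\{|y|<4\rho\}})+\beta$, where $\beta:=C\rho^{-\alpha/2}e(4\rho)^{1/2}$. Hence \eqref{shift}, \eqref{MGamma} and \eqref{extremal} give
\[
M\le M(1+C\beta)^q\big(1-m\,e(4\rho)\big)^{q/2}+Ce(\rho)^{q/2}.
\]
It follows that $e(4\rho)\le C\beta+Ce(\rho)^{q/2}$. Since $e(\rho)\to0$ and $q>2$, Young's inequality gives
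\[
e(4\rho)\le C\rho^{-\alpha}+\tfrac12\,4^{-\alpha}e(\rho)
\]
for large $\rho$. By iteration $e(\rho)=O(\rho^{-\alpha})$, and \eqref{tail} becomes $\int_{|x|>\rho}\sigma(\phi)=O(\rho^{-N})$.

\emph{Step 5: distant copies are not optimal.} By \eqref{copies} and Step 4, $\I(f^{(j)})\ge M-Cd_j^{-N}$. Take two of the $m$ copies of $f$ whose centers are at distance $d_j$. By \eqref{lower}, both are at least $cd_j^{-(N+\alpha)/2}$ on a common ball of radius $d_j$. Hence $|f^{(j)}|_2^2\le1-cd_j^{-\alpha}$, and \eqref{M} yields
\[
M-Cd_j^{-N}\le M(1-cd_j^{-\alpha}).
\]
This is false for large $j$, because $\alpha<N$.
\end{proof}

The next two lemmas give lower and upper bounds for the Morse index with the same leading constant.

\begin{lemma}\label{lemlow}
Let $\eps>0$. For all large $R$ there is a finite dimensional subspace $F\subset H^\tau$ with
\[
\max_FJ\le\frac{R^\alpha}4\qquad\text{and}\qquad\dim F\ge\frac2{|G|}(M-\eps)R^N .
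\]
\end{lemma}

\begin{proof}
Choose a $G$-invariant $f\ge0$ with $|f|_2=1$, and $\lambda<1$, such that $\I(\lambda f)>M-\eps$. The function $\phi:=k*f$ is positive, lower semicontinuous and finite a.e. So it is the a.e.\ limit in $\Omega$ of step functions $\phi_n\le\phi$, each built on finitely many cubes with closure in $\Omega$. Almost everywhere, $\phi_n>\lambda\phi$ for large $n$, and then $\sigma^-(\phi_n)\ge\sigma(\lambda\phi)$. By Fatou's lemma there are finitely many disjoint cubes $P_i$ with $\overline P_i\subset\Omega$, and numbers $t_i\le\inf_{P_i}\phi$, such that
\[
\sum_i|P_i|\,\sigma^-(t_i)>\frac{M-\eps}{|G|}.
\]
Fix $L$ so large that this remains true with $L^{-N}\liminf_{|y|\to\infty}n(Q_L(y),t_i)$ in place of $\sigma^-(t_i)$.

The set $RP_i$ contains $(1-o(1))|P_i|(R/L)^N$ disjoint cubes of side $L$, and its distance to the origin tends to infinity. In each of these cubes take the Dirichlet eigenfunctions with eigenvalue $\le t_i$. Let $F$ be the complex span of their intertwining extensions. It has the required real dimension for large $R$. For $v\in F$,
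\[
\|v\|^2\le\int\phi(x/R)|v|^2=\int f^Rf_v\le R^{\alpha/2}\D(v)^{1/2}.
\]
Hence $J(v)\le\frac12R^{\alpha/2}\D(v)^{1/2}-\frac14\D(v)\le\frac14R^\alpha$.
\end{proof}

\begin{lemma}\label{lemup}
Let $\eps>0$. For all large $R$, every $w\in H^\tau$ with $\|w\|^2=\D(w)\le R^\alpha$ satisfies
\[
\ind J''(w)\le\frac2{|G|}\int\sigma\big((1+\eps)\Phi_w\big)+\eps R^N .
\]
\end{lemma}

\begin{proof}
We use the notation of Section \ref{secmorse}, where now $W=\Phi$. All estimates are uniform in $w$. Fix a small $\beta\le\min\{\frac14,\frac{V_0}8\}$. In \eqref{hess} split $K=K^\delta+(K-K^\delta)$, and apply \eqref{amgm} to the second part. This gives $J''(w)\ge\mathfrak q_1+\mathfrak q_2+\mathfrak q_3$, where
\begin{align*}
\mathfrak q_1(v)&:=(1-2\beta)\|v\|^2-\int\Phi^\delta|v|^2,\qquad\mathfrak q_2(v):=\beta\|v\|^2-3\int\Phi_\delta|v|^2,\\
\mathfrak q_3(v)&:=\beta V_0|v|_2^2-2\iint K^\delta(x-y)h(x)h(y),\qquad h=\operatorname{Re}(\bar wv).
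\end{align*}
By \eqref{clr} and Lemma \ref{lemconc}(i),(ii), we have $\ind\mathfrak q_2\le C_\beta\delta^{(N-\alpha)\theta}R^N$. We fix $\delta$ so that $\ind\mathfrak q_2\le\beta R^N$.

The double integral in $\mathfrak q_3$ is the form of an operator on $L^2(\R^N,\R^2)$ whose Hilbert--Schmidt norm is at most $(\delta R)^{-\alpha}|w|_2^2\le\delta^{-\alpha}/V_0$. So $\ind\mathfrak q_3$ is bounded independently of $R$.

It remains to estimate $\ind\mathfrak q_1=\nu^\tau(\Psi)$, where $\Psi:=\Phi^\delta/(1-2\beta)$. Since $|w|_2^2\le R^\alpha/V_0$, we have $\Psi\le C_\delta$, and $\Psi$ has Lipschitz constant at most $C_\delta/R$. Choose $a$ so large that, for every $L\ge a$, there are functions $\chi_z$, $z\in L\mathbb Z^N$, supported in $Q^z:=Q_{L+a}(z)$, with $\sum\chi_z^2=1$ and $\sum|\nabla\chi_z|^2\le\beta$. By Lemma \ref{lemG}, \eqref{ims} and \eqref{subadd},
\[
\nu^\tau(\Psi)\le2\sum_{Q^z\cap\Omega\ne\emptyset}n(Q^z,t_z)+o(R^N),\qquad t_z:=\sup_{Q^z}\Psi+2\beta .
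\]
A cube contributes only if $t_z\ge V_0$, and then it meets $\{\Phi^\delta>V_0/4\}$. By Lemma \ref{lemconc}(iii), this set is covered by a bounded number of balls of radius $O(R)$. So, for $R\ge L$, at most $C'(R/L)^N$ cubes contribute, with $C'$ independent of $L$.

The numbers $t_z$ are bounded. Rounding them up to a finite grid of mesh $\beta$ and using $\sigma^+\le\sigma$, we may fix $L$ and then $\rho_0$ so that
\[
n(Q^z,t_z)\le L^N\big(\sigma(t_z+\beta)+\beta/C'\big)\qquad\text{if }|z|\ge\rho_0 .
\]
The cubes which meet $Z$ or have $|z|<\rho_0$ contribute $O(R^{N-1})$ in total. The remaining ones lie in $\Omega$, and for large $R$ we have $t_z+\beta\le\Psi+4\beta$ on $Q_L(z)$. Therefore
\[
\ind\mathfrak q_1\le2\int_\Omega\sigma(\Psi+4\beta)+2\beta R^N+o(R^N).
\]
If $\beta$ is small, $\sigma(\Psi+4\beta)\le\sigma((1+\eps)\Phi)$ by \eqref{shift}. The lemma now follows from \eqref{subadd} and the invariance of $\Phi$.
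\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}\quad (a) Let $E_j\to\infty$ and define $R_j$ by $R_j^\alpha=4E_j$. Apply Lemma \ref{lemGal}, with radius $R_j^2$, to the spaces given by Lemma \ref{lemlow}. Together with Lemma \ref{lemup}, this yields $\eps_j\to0$ and $w_j\in H^\tau$ such that $\|w_j\|^2=\D(w_j)\le R_j^\alpha$,
\[
\int\sigma\big((1+\eps_j)\Phi_{w_j}\big)\ge(M-o(1))R_j^N,\qquad\int_{|x|<R_j^2}f_{w_j}^2\le4\mathcal E(E_j)+1 .
\]
Set $\mu_j(x):=(1+\eps_j)R_j^{N-\alpha}|w_j(R_jx)|^2$ and $f_j:=k*\mu_j$. Then $(\mu_j)$ is bounded in $L^1$, $|f_j|_2\le1+\eps_j$ and $k*f_j=(1+\eps_j)\Phi_{w_j}(R_j\,\cdot)$. So Proposition \ref{propcomp} applies. Along a subsequence,
\[
1-o(1)\le\int_{|x|<R_j}f_j^2\le(1+\eps_j)^2\,\frac{4\mathcal E(E_j)+1}{4E_j}.
\]
Since $\mathcal E(E)\le E$ and the sequence $(E_j)$ was arbitrary, (a) follows.

(b) Let $\xi$ be a unit vector fixed by $G$, and set
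\[
V(x):=2+e^{(x\cdot\xi)^2-|x|^2}\arctan(x\cdot\xi).
\]
Given $\beta\in(0,1)$, we have $|V-2|\le\beta$ outside a cylinder around $\R\xi$. This cylinder meets each $Q_L(y)$ in a set of measure $O(L)$. Let $n_0$ be the counting function for the potential $2$, and let $t':=(t+\beta)/(1-\beta)$. By \eqref{subadd} and \eqref{clr},
\[
n(Q_L(y),t)\le n_0(Q_L(y),t')+O(L),
\]
and the same holds with $n$ and $n_0$ interchanged. Hence $\sigma^\pm(t)=c(t-2)_+^{N/2}$, and $(D)$ holds.

If $u$ is a solution, apply Lemma \ref{lempoh} with $\chi(\cdot/\rho)$, where $\chi=1$ near $0$, and let $\rho\to\infty$. This gives $\int\partial_\xi V\,|u|^2=0$. Since $\partial_\xi V>0$, we get $u=0$. \qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{secthm3}

Here $p$ is any admissible exponent.

\begin{lemma}\label{lemgenus}
If $\dA$ is bounded and $\lambda>0$, then $S_\lambda:=\{u\in H:\|u\|\le1,\ \D(u)\ge\lambda\}$ has finite Krasnoselskii genus.
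\end{lemma}

\begin{proof}
By inequality \eqref{lions} of the Appendix, there is $\delta>0$ such that each $u\in S_\lambda$ has $\int_Q|u|^2\ge\delta^2$ on some unit lattice cube $Q$. Divide the lattice cubes into cubes $P_1,P_2,\dots$ of side $h$. Let $\vartheta_j$ be given by \eqref{gauge} for $A$ on $P_j$, and set $a_j(u):=h^{-N/2}\int_{P_j}e^{\ii\vartheta_j}u$. Poincar\'e's inequality gives
\[
\delta^2\le\sum_{P_j\subset Q}|a_j(u)|^2+Ch^2 .
\]
For small $h$ it follows that $|a_j(u)|>\eta:=\delta h^{N/2}/2$ for at least one $j$. As $\sum_j|a_j(u)|^2\le1/V_0$, this happens for at most $m$ indices, with $m$ independent of $u$. The map
\[
S_\lambda\ni u\mapsto\sum_j(|a_j(u)|-\eta)_+\,a_j(u)\,(1,j^{-1},\dots,j^{1-m})\in\mathbb C^m
\]
is odd and continuous. By Vandermonde's determinant it never vanishes.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}.}\quad Let $X:=\{u\in H^\tau:|x|u\in L^2\}$, and let $\|\cdot\|_n$ be the norm associated with the potential $V+|x|^2/n$. By $(H_0)$, the space $H^\tau$ contains an infinite dimensional space of compactly supported functions \cite[proof of Theorem 1.1]{ccs}. So $\dim X=\infty$. As $X$ embeds compactly in $L^{pr}$, the restriction of $\D$ to the unit sphere of $\|\cdot\|_n$ satisfies the Palais--Smale condition at positive levels. By Lusternik--Schnirelmann theory \cite{sz}, the numbers
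\[
\lambda_{j,n}:=\sup\Big\{\min_S\D:\ S\text{ compact symmetric in this sphere},\ \operatorname{genus}S\ge j\Big\}
\]
are critical values. We have $\lambda_{j,n}\ge\lambda_{j,1}>0$, and $\sup_n\lambda_{j,n}\to0$ as $j\to\infty$ by Lemma \ref{lemgenus}.

Fix $j$. After scaling, we obtain intertwining solutions $u_n$ of the equation with potential $V+|x|^2/n$, such that $\|u_n\|_n^2=\D(u_n)=\lambda_{j,n}^{-1/(p-1)}$. This sequence is bounded. Let $Y_n$ be the finite set associated with $u_n$ in Lemma \ref{lemdecay}, and let $d_n:=\dist(\cdot,Y_n)$.

We claim that $R_n:=\max_{y\in Y_n}|y|$ is bounded. If so, Lemma \ref{lemdecay} shows that a subsequence of $(u_n)$ converges in $L^{pr}$, and weakly in $H^\tau$, to a solution $u$ of \eqref{prob}. It satisfies $\D(u)\ge(\sup_n\lambda_{j,n})^{-1/(p-1)}$, and the theorem follows by letting $j\to\infty$.

Suppose that $R_n\to\infty$ along a subsequence. We may assume that $Y_n/R_n$ converges to a finite subset $Y$ of the closed unit ball, containing a unit vector $\xi$. By Lemma \ref{lemdecay}, we may also assume that the images of the measures $|u_n|^pdx$ under $x\mapsto x/R_n$ converge to $\sum_{z\in Y}m_z\delta_z$, with all $m_z>0$. This measure is $G$-invariant, so $Y\ne\{\xi\}$ if $\ell(G)\ge2$.

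Take $\eta\in(0,\frac14)$ such that $|z-\xi|>3\eta$ for $z\in Y\smallsetminus\{\xi\}$, and $\big|\frac x{|x|}-\xi\big|\le c_0$ in $B_{2\eta}(\xi)$. Let $\chi\in C_c^\infty(B_{2\eta}(\xi),[0,1])$ equal $1$ on $B_\eta(\xi)$, and put $\chi_n:=\chi(\cdot/R_n)$. For large $n$ we have $d_n>\eta R_n/2$ on the support of $\nabla\chi_n$. Apply Lemma \ref{lempoh}, and integrate by parts the term containing $V_1+|x|^2/n$. By Lemma \ref{lemdecay} and our assumptions on $\dA$ and $V-V_1$,
\begin{equation}\label{balance}
\frac12\int\chi_n\,\partial_\xi\Big(V_1+\frac{|x|^2}n\Big)|u_n|^2+\frac\alpha{2p}I(\chi_n,u_n)=o(R_n^{-\alpha-1}).
\end{equation}
The pairs $(x,y)$ with $x$ or $y$ in $\{d_n>\eta R_n/2\}$ contribute to $I(\chi_n,u_n)$ at most
\[
\frac C{R_n}\int_{d_n>\eta R_n/2}\Phi_{u_n}|u_n|^p=o(R_n^{-\alpha-1}).
\]
On $\{d_n\le\eta R_n/2\}$, the function $\chi_n$ equals $1$ near $R_n\xi$ and $0$ elsewhere. Hence
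\[
R_n^{\alpha+1}I(\chi_n,u_n)\to2m_\xi\sum_{z\in Y\smallsetminus\{\xi\}}m_z\frac{\xi\cdot(\xi-z)}{|\xi-z|^{\alpha+2}} .
\]
Every term of this sum is positive, because $|z|\le1$. So the limit is nonnegative, and it is positive if $\ell(G)\ge2$.

On the support of $\chi_n$ we have $\partial_\xi|x|^2\ge0$ and $\partial_\xi V_1\ge\frac x{|x|}\cdot\nabla V_1-c_0|\nabla V_1|$. Moreover, $c\le\int\chi_n|u_n|^2\le C$. By \eqref{force}, the first term of \eqref{balance}, multiplied by $R_n^{\alpha+1}$, has a nonnegative lower limit, which is positive if $\ell(G)=1$. In both cases \eqref{balance} is contradicted. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm4}.}\quad Let $\ell:=\ell(G)$ and $b:=\D(\omega)=\int(|\nabla\omega|^2+V_\infty\omega^2)$. By \cite[Proposition 3.1]{ccs}, $J$ satisfies the Palais--Smale condition on $H^\tau$ at every level below $\ell$ times the energy of $\omega$, that is, below $\frac{p-1}{2p}\ell b$. By \eqref{ray} and the mountain pass theorem, it suffices to find $v\in H^\tau$ with $\mathcal R(v)<(\ell b)^{p-1}$.

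Choose $c'\in(0,c_*)$ such that $|A|^2+V\le V_\infty+c'|x|^{-\alpha}$ for large $|x|$. Let $\chi\in C_c^\infty(B_1(0),[0,1])$ be radial and equal to $1$ near $0$. For small $\eps$ and large $s$ put
\[
\omega_s:=\chi\Big(\frac{\cdot}{\eps s}\Big)\omega,\qquad v:=\sum_{g\xi\in G\xi}\tau(g)\,\omega_s(\cdot-sg\xi).
\]
Then $v\in H^\tau$, and the summands have disjoint supports. By Lemma \ref{lemdecay}, for fixed $\eps$ the cut-off changes $\D(\omega)$ and $\int(|\nabla\omega|^2+V_\infty\omega^2)$ by $o(s^{-\alpha})$. Since $\omega_s$ is real,
\begin{align*}
\|v\|^2/\ell&\le b+c'(1-\eps)^{-\alpha}|\omega|_2^2\,s^{-\alpha}+o(s^{-\alpha}),\\
\D(v)/\ell&\ge b+|\omega|_p^{2p}\sum_{z\in G\xi\smallsetminus\{\xi\}}(|z-\xi|+2\eps)^{-\alpha}s^{-\alpha}+o(s^{-\alpha}).
\end{align*}
Therefore
\[
\mathcal R(v)\le(\ell b)^{p-1}\Big(1-\frac{p|\omega|_2^2}b\big(c_*-c'+O(\eps)+o(1)\big)s^{-\alpha}\Big).
\]
Choose $\eps$ small and then $s$ large. \qed

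\appendix

\section{Asymptotic decay of solutions}

Let $\tilde V\ge V_0$ be continuous, not necessarily bounded. Write $\mathfrak e:=|\nabla_Au|^2+\tilde V|u|^2$ and assume that $\int\mathfrak e\le b$. On each unit cube $Q$, the diamagnetic and Sobolev inequalities give $\int_Q|u|^{pr}\le C|u|_{L^{pr}(Q)}^{pr-2}\int_Q\mathfrak e$. Interpolate $L^{pr}(Q)$ between $L^1(Q)$ and $L^{2N/(N-2)}(Q)$, and recall that $\D(u)\le C(\int|u|^{pr})^{2/r}$ with $2/r>1$. We obtain $C_1,\kappa>0$, depending only on $N,\alpha,p,V_0,b$, such that
\begin{equation}\label{lions}
\D(1_Su)\le C_1\sup_{Q\subset S}\Big(\int_Q|u|\Big)^\kappa\int_S\mathfrak e
\end{equation}
for every union $S$ of unit lattice cubes $Q=Q_1(y)$, $y\in\mathbb Z^N$.

\begin{lemma}\label{lemdecay}
There are $\delta,a',C>0$ and $a>\alpha$, depending only on $N,\alpha,p,V_0,b$, with the following property. Let $u\ne0$ solve \eqref{prob} with potential $\tilde V$, and let $\int\mathfrak e\le b$. Set
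\[
Y:=\Big\{y\in\mathbb Z^N:\int_{Q_1(y)}|u|>\delta\Big\},\qquad d:=\dist(\cdot,Y).
\]
Then $1\le\#Y\le C$, $|u|_p\le C$ and, for all $L\ge1$,
\[
\int_{d>L}\big(\mathfrak e+\Phi_u|u|^p\big)\le CL^{-a},\qquad\int_{d>L}|u|^p\le CL^{-a'}.
\]
\end{lemma}

\begin{proof}
Since $\int\mathfrak e=\D(u)$, inequality \eqref{lions} shows that $Y\ne\emptyset$ if $C_1\delta^\kappa<1$. Clearly $\#Y\le b/(V_0\delta^2)$. Below, $C$ may depend on $\delta$, while $C_1$ does not. Set
\[
e(L):=\int_{d>L}\mathfrak e,\qquad P(L):=\int_{d>L}\Phi_u|u|^p,\qquad m(L):=\int_{d\le L}|u|^p .
\]
Test the equation with $\zeta u$, where $\zeta$ increases linearly from $0$ to $1$ as $d$ goes from $2L$ to $4L$. This gives
\[
e(4L)\le P(2L)+CL^{-1}e(L).
\]
In $P(2L)$, split the integral defining $\Phi_u(x)$ according to whether $d(y)>\frac32L$ or not. For large $L$ the first part is estimated by \eqref{lions}. In the second, $|x-y|\ge d(x)/4$. Hence
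\[
P(2L)\le C_1\delta^\kappa e(L)+Cm(2L)\int_{d>2L}d^{-\alpha}|u|^p .
\]

If $p\ge2$, then $m$ is bounded and $\int_{d>2L}|u|^p\le Ce(L)$. So $e(4L)+P(2L)\le3C_1\delta^\kappa e(L)$ for large $L$. Choosing $3C_1\delta^\kappa\le4^{-\alpha-1}$ gives the result with $a=a'=\alpha+1$.

Let $p<2$. The lower bound on $p$ says that $s:=N(2-p)/2<\alpha/2$. H\"older's inequality gives $m(L)\le CL^s$ and
\[
\int_{d>2L}d^{-\alpha}|u|^p\le CL^{s-\alpha}e(L)^{p/2},\qquad m(4L)-m(2L)\le CL^se(L)^{p/2}.
\]
Put $a(\beta):=2(\alpha-s-\beta)/(2-p)$, and choose $\delta$ so that $3C_1\delta^\kappa\le\frac12\,4^{-a(0)}$. Suppose that $m(L)\le CL^\beta$ for some $\beta\in[0,s]$. By Young's inequality,
\[
e(4L)+P(2L)\le3C_1\delta^\kappa e(L)+CL^{-a(\beta)}
\]
for large $L$. Iterating, we get $e(L)+P(L)\le CL^{-a(\beta)}$. Since $p/(2-p)>1$, it follows that
\[
m(4L)-m(2L)\le CL^{s-\frac p2a(\beta)}\le CL^{\beta-a'},\qquad a':=\frac{p(\alpha-2s)}{2-p}>0 .
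\]
So $\beta$ may be replaced by $\max\{\beta-a'/2,0\}$. Starting from $\beta=s$, we reach $\beta=0$ in finitely many steps. This proves the lemma with $a=a(0)=\frac{2\alpha}{2-p}-N$, which exceeds $\alpha$ because $\frac\alpha{2-p}>N>\alpha$.
\end{proof}

\begin{lemma}\label{lempoh}
Let $u$ be a solution as above, $\xi$ a unit vector and $\chi\in C_c^\infty(\R^N,[0,1])$. Set
\[
I(\chi,u):=\iint(\chi(x)-\chi(y))\frac{\xi\cdot(x-y)}{|x-y|^{\alpha+2}}|u(x)|^p|u(y)|^p .
\]
Then
\begin{multline*}
\Big|-\frac12\int\chi\tilde V\,\partial_\xi|u|^2+\frac\alpha{2p}I(\chi,u)\Big|\\
\le2\int|\nabla\chi|\big(|\nabla_Au|^2+\Phi_u|u|^p\big)+\int\chi|\dA|\,|u|\,|\nabla_Au| .
\end{multline*}
\end{lemma}

\begin{proof}
Kato's inequality gives $-\Delta|u|+V_0|u|\le\Phi_u|u|^{p-1}$. The usual subcritical bootstrap (cf.\ \cite[Proposition 4.1]{mvs}) then shows that $u$ and $\Phi_u$ are bounded. Hence $u\in W^{2,s}_{loc}$ for all $s<\infty$, and $\varphi:=\chi\,\xi\cdot\nabla_Au$ is an admissible test function. The commutators of the components of $\nabla_A$ are the entries of $\ii\,\dA$. Therefore
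\[
\operatorname{Re}\int\nabla_Au\cdot\overline{\nabla_A\varphi}=\operatorname{Re}\int(\nabla\chi\cdot\nabla_Au)\,\overline{\xi\cdot\nabla_Au}-\frac12\int\partial_\xi\chi\,|\nabla_Au|^2+\mathfrak r,
\]
where $|\mathfrak r|\le\int\chi|\dA||u||\nabla_Au|$. The potential term is $\frac12\int\chi\tilde V\partial_\xi|u|^2$. The nonlinear term is
\[
\frac1p\int\chi\Phi_u\,\partial_\xi|u|^p=\frac\alpha{2p}I(\chi,u)-\frac1p\int\partial_\xi\chi\,\Phi_u|u|^p .
\]
To see the last equality, differentiate $\D(u\circ(\mathrm{id}+t\chi\xi))$ at $t=0$, before and after changing variables.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ack} N. Ackermann, \emph{On a periodic Schr\"odinger equation with nonlocal superlinear part}, Math. Z. 248 (2004), 423--443.
\bibitem{ahs} J. Avron, I. Herbst, B. Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. 45 (1978), 847--883.
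\bibitem{bl} A. Bahri, P.-L. Lions, \emph{Morse index of some min-max critical points. I. Application to multiplicity results}, Comm. Pure Appl. Math. 41 (1988), 1027--1037.
\bibitem{ccw} O. Cabrera, S. Cingolani, T. Weth, \emph{A new framework for Ljusternik-Schnirelmann theory and its application to planar Choquard equations}, arXiv:2502.18421.
\bibitem{cds} G. Cerami, G. Devillanova, S. Solimini, \emph{Infinitely many bound states for some nonlinear scalar field equations}, Calc. Var. Partial Differential Equations 23 (2005), 139--168.
\bibitem{ccs} S. Cingolani, M. Clapp, S. Secchi, \emph{Multiple solutions to a magnetic nonlinear Choquard equation}, Z. Angew. Math. Phys. 63 (2012), 233--248; arXiv:1109.1386.
\bibitem{cs} M. Clapp, D. Salazar, \emph{Positive and sign changing solutions to a nonlinear Choquard equation}, J. Math. Anal. Appl. 407 (2013), 1--15.
\bibitem{gvs} M. Ghimenti, J. Van Schaftingen, \emph{Nodal solutions for the Choquard equation}, J. Funct. Anal. 271 (2016), 107--135.
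\bibitem{hjx} Y. Hu, A. Jevnikar, W. Xie, \emph{Infinitely many solutions for Schr\"odinger-Newton equations}, cvgmt preprint 5156.
\bibitem{lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.
\bibitem{l80} P.-L. Lions, \emph{The Choquard equation and related questions}, Nonlinear Anal. 4 (1980), 1063--1072.
\bibitem{l84} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.
\bibitem{mps} L. Maia, B. Pellacci, D. Schiera, \emph{Symmetric positive solutions to nonlinear Choquard equations with potentials}, arXiv:2107.11759.
\bibitem{mn} F. C. Marques, A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017), 577--616.
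\bibitem{mvs} V. Moroz, J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013), 153--184.
\bibitem{guide} V. Moroz, J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. 19 (2017), 773--813.
\bibitem{sa} D. Salazar, \emph{Vortex-type solutions to a magnetic nonlinear Choquard equation}, Z. Angew. Math. Phys. 66 (2015), 663--675.
\bibitem{ssyy} L. Shan, W. Shuai, P. Yang, J. Ye, \emph{Existence of solution for Schr\"odinger-Newton system with vanishing magnetic potential}, arXiv:2610.17945.
\bibitem{sz} A. Szulkin, \emph{Ljusternik-Schnirelmann theory on $C^1$-manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 119--139.
\bibitem{ta} K. Tanaka, \emph{Morse indices at critical points related to the symmetric mountain pass theorem and applications}, Comm. Partial Differential Equations 14 (1989), 99--128.
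\end{thebibliography}
\end{document}
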